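\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\EE}{{\mathcal E}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\BR}{{\mathbb R}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\bf Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet problem with measurable kernels]{Dirichlet problem for integro-differential equations with measurable kernels: the exact range of uniqueness and regularity}
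\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider linear and semilinear Dirichlet problems for symmetric nonlocal operators of order $2s$ with measurable, uniformly elliptic kernels. For $1<p\le\infty$, distributional solutions are unique in $W^{\beta,p}$ for all such kernels if and only if $\beta\ge\max\{s,2s/p\}$. Below this threshold the homogeneous equation can have nonzero compactly supported solutions, for instance of class $C^{s-\varepsilon}$. Finite energy solutions with smooth data belong to $W^{\beta,p}$ for all such kernels if and only if $\beta\le\min\{s,2s/p\}$. For $s<1/2$, essential self-adjointness on test functions fails for some kernels arbitrarily close to that of the fractional Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $s\in(0,1)$, $d>2s$, and let $D\subset\BR^d$ be a nonempty bounded open set with Lipschitz boundary. For $\Lambda\ge1$ we denote by $\KK_\Lambda$ the set of Borel functions $k$ on $\BR^d\times\BR^d$ such that
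\[
k(x,y)=k(y,x),\qquad 1\le k(x,y)\le\Lambda,
\]
and we put $\KK=\bigcup_{\Lambda\ge1}\KK_\Lambda$. Each $k\in\KK$ determines the regular Dirichlet form
\begin{equation}
\label{eq.form}
\EE_k(u,v)=\int_{\BR^d}\int_{\BR^d}(u(y)-u(x))(v(y)-v(x))\frac{k(x,y)}{|x-y|^{d+2s}}\,dx\,dy
\end{equation}
with domain $H^s(\BR^d)$. The associated Markov process is the stable-like process of \cite{CK}, and its generator is formally
\begin{equation}
\label{eq.op}
L_ku(x)=2\,\mathrm{p.v.}\int_{\BR^d}(u(y)-u(x))\frac{k(x,y)}{|x-y|^{d+2s}}\,dy .
\end{equation}
We are interested in the problem
\begin{equation}
\label{eq.dp}
-L_ku=f(\cdot,u)+\mu\quad\text{in }D,\qquad u=g\quad\text{on }D^c,
\end{equation}
where $\mu$ is a bounded measure and $f:D\times\BR\to\BR$ is a Borel function which is nonincreasing in the second variable.

Klimsiak and Rozkosz \cite{KR} solve problems of this type, with $\mu$ smooth, for arbitrary transient regular Dirichlet forms. They define solutions by means of orthogonal projections. As a reason for not simply testing the equation with $C_c^\infty(D)$ they give Serrin's example \cite{Serrin}, in which a divergence form operator has a nonzero distributional solution with zero data. That example is local. It leaves open whether the same can happen for the basic purely nonlocal operators \eqref{eq.op} and, if so, how much regularity rules it out.

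The nonlocal question has one more parameter than the local one. A divergence form equation with measurable coefficients requires $u$ to have a weak derivative, whereas \eqref{eq.form} makes sense for smooth $v$ and functions $u$ with less than $s$ derivatives. A solution can therefore miss the energy space through lack of integrability or through lack of differentiability. We determine the threshold for uniqueness in both parameters. We also solve the dual problem, which is to find the best Sobolev regularity of finite energy solutions.

\subsection{Definition of a solution}
We call $u\in L^1_{loc}(\BR^d)$ {\em admissible} if the integral $\EE_k(u,\varphi)$ converges absolutely for every $\varphi\in C_c^\infty(\BR^d)$. This property does not depend on $k\in\KK$. An admissible $u$ is a {\em distributional solution} of \eqref{eq.dp} if $u=g$ a.e. on $D^c$, $f(\cdot,u)\in L^1(D)$ and
\[
\EE_k(u,\varphi)=\int_Df(\cdot,u)\varphi\,dx+\int_D\varphi\,d\mu,\qquad\varphi\in C_c^\infty(D).
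\]
For $0<\beta<2$ and $1\le p\le\infty$ we write $W^{\beta,p}$ for the Besov space $B^\beta_{p,p}(\BR^d)$. If $\beta\neq1$, this is the Sobolev--Slobodeckij space when $p<\infty$ and the H\"older space when $p=\infty$. In particular $W^{s,2}=H^s$. By $W^{\beta,p}_D$ we denote the subspace of functions vanishing a.e. on $D^c$. For $F\in L^\infty(D)$, the {\em energy solution} of
\begin{equation}
\label{eq.lin}
-L_kv=F\quad\text{in }D,\qquad v=0\quad\text{on }D^c
\end{equation}
is the unique $v\in W^{s,2}_D$ such that $\EE_k(v,\varphi)=\int_DF\varphi\,dx$ for all $\varphi\in W^{s,2}_D$.

\subsection{Brief description of main results}
Throughout, $0<\beta<2$. The first result describes the uniqueness classes.
\medskip\\
\textbf{Theorem 1} (cf. Theorems \ref{th.unq} and \ref{th.wild}). {\em Let $1<p\le\infty$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item For every $k\in\KK$ and all data $f,g,\mu$, two distributional solutions of \eqref{eq.dp} whose difference belongs to $W^{\beta,p}$ are equal.
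\item $\beta\ge\max\{s,2s/p\}$.
\end{enumerate}}

\medskip

The threshold does not depend on the dimension. On the threshold, $W^{\beta,p}_D$ is contained in the energy space only for $p=2$. Below it, uniqueness fails for a reason that has nothing to do with the boundary.
\medskip\\
\textbf{Theorem 2} (cf. Theorem \ref{th.wild}). {\em Let $1\le p\le\infty$ and $\beta<\max\{s,2s/p\}$. There exist $k\in\KK$ and a nonzero, admissible, H\"older continuous function $w\in W^{\beta,p}$ with compact support in $D$ such that
\[
\EE_k(w,\varphi)=0\quad\text{for all }\varphi\in C_c^\infty(\BR^d).
\]}

Thus distributional solutions are unique in $C^s$, and for no $\varepsilon>0$ are they always unique in $C^{s-\varepsilon}$. This includes the case $d=1$, $s<1/2$, although Serrin's phenomenon does not occur for local operators on the line.

By duality, Theorem 2 limits the regularity of ordinary solutions.
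\medskip\\
\textbf{Theorem 3} (cf. Theorem \ref{th.reg}). {\em Let $1\le p\le\infty$. If $\beta\le\min\{s,2s/p\}$, then the energy solution of \eqref{eq.lin} belongs to $W^{\beta,p}$ for all $k\in\KK$ and $F\in L^\infty(D)$. If $\beta>\min\{s,2s/p\}$, then for some $k\in\KK$ and $F\in C_c^\infty(D)$ it does not belong to $W^{\beta,p}_{loc}(D)$.}

\medskip

In particular, a solution with smooth right-hand side need not have $s+\varepsilon$ derivatives even in $L^1_{loc}$, and so need not be of locally bounded variation. The ranges in Theorems 1 and 3 have only the point $(\beta,p)=(s,2)$ in common. In fact, among the spaces $W^{\beta,p}$ with $p>1$, the energy space is the only one in which \eqref{eq.lin} is uniquely solvable for all kernels and all smooth data. For integrable data there is no such space (Corollary \ref{cor.only}). The additional conditions in definitions such as that of \cite{KR} therefore cannot be replaced by a regularity assumption of this kind.

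In Theorem 2 the constant $\Lambda$ depends on $(\beta,p)$. For operators of order at most one, some nonuniqueness is present for every $\Lambda>1$.
\medskip\\
\textbf{Theorem 4} (cf. Theorem \ref{th.wei}, Corollary \ref{cor.core}). {\em Let $s\le1/2$ and $\Lambda>1$. If $\rho<1$ is close enough to $1$, then the Weierstrass function $\sum_{n\ge0}\rho^n\cos(2\pi2^nx_1)$ is a distributional solution of $L_ku=0$ in $\BR^d$ for some $k\in\KK_\Lambda$. If $s<1/2$, then for this $k$ the operator $L_k$ maps $C_c^\infty(\BR^d)$ into $L^1\cap L^\infty$, but $C_c^\infty(\BR^d)$ is not a core for $L_k$ in any $L^p$, $1\le p<\infty$. In particular, $(L_k,C_c^\infty(\BR^d))$ is not essentially self-adjoint.}

\medskip

We construct the solutions first and the kernels afterwards. By the Hahn--Banach theorem, $w$ solves the homogeneous equation for some $k\in\KK$ exactly when no test function is nearly comonotone with $w$ (Lemma \ref{lm.hb}). For Theorem 2 we use a self-similar $w$ whose range on each cube of a Cantor construction is covered, with overlaps, by its ranges on the subcubes. A function comonotone with $w$ can then oscillate on a cube only if it oscillates on the subcubes. For suitable parameters this forces more oscillation at small scales than a smooth function has.

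Two questions are not settled here: uniqueness at the single endpoint $(\beta,p)=(2s,1)$, and the exact thresholds for a fixed value of $\Lambda$.

\subsection{Comments and related literature}
For divergence form operators, nonuniqueness is due to Serrin \cite{Serrin}; see also \cite{Pri}. H\"older continuous solutions of infinite energy in the plane were obtained by convex integration in \cite{AFS}. In these examples the gradient exists but is not square integrable. For the operators \eqref{eq.op} with irregular data, solutions have been singled out by duality \cite{LPPS}, by approximation \cite{KMS1}, by a Feynman--Kac formula \cite{KR:JFA} and by projections \cite{KR}.

The closest positive results are the self-improving theorems of Bass and Ren \cite{BR}, Kuusi, Mingione and Sire \cite{KMS2}, Schikorra \cite{Sch}, and Auscher, Bortz, Egert and Saari \cite{ABES}. For fixed $\Lambda$ they concern a small neighborhood of $(\beta,p)=(s,2)$. Apart from the boundary and the semilinear term, they account for the sufficiency of (b) when $p\ge2$ and for the first assertion of Theorem 3. We include short proofs of these parts. To our knowledge, uniqueness on the whole line $\beta p=2s$, $1<p<2$, and the sharpness of the two ranges are new.

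If $k$ is H\"older continuous or of vanishing mean oscillation, solutions gain differentiability up to any order below $\min\{2s,1\}$; see \cite{MSY,Nowak}. By Theorem 3, no fixed part of this gain survives for measurable kernels. A nonlocal version of Meyers' example, with a point singularity, is given in \cite{BDKL}. The singularities used here fill Cantor sets of dimension close to $d$ or to $d-2s$. For nondivergence form operators, where $k$ need not be symmetric, a sharp continuity condition for the $L^p$ theory is studied in \cite{DJK}. Our proof of uniqueness follows the idea of Constantin, E and Titi \cite{CET} of estimating the energy flux through a given scale.

\section{Function spaces and two elementary lemmas}

\subsection{Notation}
We put $J(dx,dy)=|x-y|^{-d-2s}\,dx\,dy$ and
\[
\delta u(x,y)=u(y)-u(x),\qquad \delta_zu(x)=u(x+z)-u(x),\qquad \delta^2_zu=\delta_zu+\delta_{-z}u .
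\]
Thus $\EE_k(u,v)=\iint\delta u\,\delta v\,k\,dJ$. For $k\equiv1$ we write $\EE$ and $L$. As usual, $x^+=\max\{x,0\}$, $x^-=\max\{-x,0\}$, and $p'$ is the exponent conjugate to $p$. The norm of $W^{\beta,p}$ is
\[
\|u\|_p+\Big(\int_{\BR^d}\big(|z|^{-\beta}\|\delta_z^2u\|_p\big)^p\frac{dz}{|z|^d}\Big)^{1/p},
\]
with a supremum if $p=\infty$. We use the following standard facts (see \cite{Tr}). This norm dominates $\sup_z|z|^{-\beta}\|\delta_z^2u\|_p$. If $\beta<1$, then $\delta^2_z$ may be replaced by $\delta_z$ in both expressions. If $p<\infty$, then $C_c^\infty(\BR^d)$ is dense in $W^{\beta,p}$ and mollifications converge in norm.

Let $(2s-1)^+<\gamma<1$ and $\varphi\in C_c^\infty(\BR^d)$. Since $\|\delta_z\varphi\|_{p'}\le C_\varphi\min\{1,|z|\}$, we have
\begin{equation}
\label{eq.adm}
\iint|\delta u\,\delta\varphi|\,dJ\le C_\varphi\|u\|_{W^{\gamma,p}},\qquad 1\le p\le\infty .
\end{equation}
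Hence all elements of $W^{\beta,p}$ with $\beta>2s-1$ are admissible.

\subsection{Oscillations and kernels}
For a cube $I\subset\BR^d$ and $u\in L^1(I)$ we set
\[
\osc_Iu=\frac1{|I|^2}\int_I\int_I|\delta u|\,dx\,dy .
\]

\begin{lemma}
\label{lm.osc}
For all $u,v\in L^1(I)$,
\[
\osc_Iu\cdot\osc_Iv\le\frac2{|I|^2}\int_I\int_I|\delta u\,\delta v|\,dx\,dy .
\]
\end{lemma}
\begin{proof}
Since $|\delta u|=\int_\BR|\delta\mathbf1_{\{u>t\}}|\,dt$, and likewise for $v$, we may assume that $u$ and $v$ take only the values $0$ and $1$. Let $a_{ij}=|\{u=i,v=j\}|/|I|$. The right-hand side equals $4(a_{11}a_{00}+a_{10}a_{01})$, and the left-hand side equals
\[
4\,(a_{11}+a_{10})(a_{11}+a_{01})\cdot(a_{00}+a_{10})(a_{00}+a_{01})\le4\,(a_{11}+a_{10}a_{01})(a_{00}+a_{10}a_{01}).
\]
It remains to expand the last product and use $a_{11}+a_{00}+a_{10}a_{01}\le1$.
\end{proof}

\begin{lemma}
\label{lm.hb}
Let $w$ be admissible, $\theta\in[0,1)$ and $\Lambda=(1+\theta)/(1-\theta)$. There exists $k\in\KK_\Lambda$ such that $\EE_k(w,\varphi)=0$ for all $\varphi\in C_c^\infty(\BR^d)$ if and only if
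\begin{equation}
\label{eq.hb}
|\EE(w,\varphi)|\le\theta\iint|\delta w\,\delta\varphi|\,dJ,\qquad\varphi\in C_c^\infty(\BR^d).
\end{equation}
\end{lemma}
\begin{proof}
The functions $\delta w\,\delta\varphi$ form a linear subspace of $L^1(J)$. Under \eqref{eq.hb}, integration with respect to $J$ is a functional of norm at most $\theta$ on this subspace. By the Hahn--Banach theorem there is a Borel function $h$ with $|h|\le\theta$ such that $\EE(w,\varphi)=\iint\delta w\,\delta\varphi\,h\,dJ$ for all $\varphi$. As $\delta w\,\delta\varphi$ and $J$ are symmetric, we may take $h$ symmetric. Then $k=(1-h)/(1-\theta)$ has the required properties. Conversely, given $k$, the function $h=1-(1-\theta)k$ satisfies $|h|\le\theta$ and the same identity, which yields \eqref{eq.hb}.
\end{proof}

\section{Uniqueness of distributional solutions}

\subsection{Energy identity}
We show that a distributional solution of critical regularity may be tested with its own truncation.

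\begin{proposition}
\label{prop.en}
Let $k\in\KK$, $1<p\le2$, $\beta=2s/p$ and $F\in L^1(D)$. Suppose that $v\in L^p(\BR^d)$ vanishes on $D^c$,
\begin{equation}
\label{eq.nik}
\sup_{z\neq0}|z|^{-\beta}\|\delta_z^2v\|_p<\infty,
\end{equation}
and $\EE_k(v,\varphi)=\int_DF\varphi\,dx$ for all $\varphi\in C_c^\infty(D)$. Let $\eta=\max\{\min\{v,1\},-1\}$. Then
\[
\EE_k(v,\eta)=\int_DF\eta\,dx .
\]
\end{proposition}
\begin{proof}
Constants in this proof do not depend on $z$ and $t$. We have $\delta v\,\delta\eta\ge|\delta\eta|^2$, $|\delta\eta|\le2$ and $2\le p'<\infty$. Therefore the function $b(z)=\int\delta_zv\,\delta_z\eta\,dx$ satisfies
\begin{equation}
\label{eq.b}
\|\delta_z\eta\|_{p'}^{p'}\le Cb(z),\qquad 0\le b(z)\le4\|v\|_1 .
\end{equation}
Set
\[
e(t)=t^{-d-2s}\int_{|z|\le t}b(z)\,dz,\qquad t>0.
\]
{\em Step 1.} We show that $e$ is bounded. From $b(z)=-\int\eta\,\delta_z^2v\,dx$ and $\delta_z^2\delta_z^2=\delta^2_{2z}-4\delta_z^2$ we get, using \eqref{eq.nik} and \eqref{eq.b},
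\[
4b(z)-b(2z)=\int\delta_z^2v\,\delta_z^2\eta\,dx\le C|z|^\beta b(z)^{1/p'} .
\]
Fix $\kappa\in(4^s,4)$. By Young's inequality, $\kappa b(z)\le b(2z)+C|z|^{2s}$. Iterating this and using the boundedness of $b$ gives $b(z)\le C|z|^{2s}$. Hence $e$ is bounded.
\\
{\em Step 2.} We insert a smooth approximation of $\eta$ into the equation. Let $R$, $t_0$ and $\eta_t\in C_c^\infty(D)$ be as in Lemma \ref{lm.smooth}, and let
\[
\Xi_t(x)=t^{-d}\int_{|z|\le Rt}|\delta_z\eta(x)|\,dz .
\]
By Jensen's inequality and \eqref{eq.b},
\begin{equation}
\label{eq.xi}
\|\Xi_t\|_{p'}^{p'}\le Ct^{2s}e(Rt).
\end{equation}
For $t\le t_0$ the equation gives
\[
\int_DF\eta_t\,dx-\iint_{|x-y|>t}\delta v\,\delta\eta\,k\,dJ
=\iint_{|x-y|>t}\delta v\,\delta(\eta_t-\eta)\,k\,dJ+\iint_{|x-y|\le t}\delta v\,\delta\eta_t\,k\,dJ .
\]
By symmetry and \eqref{eq.sm}, it follows that
\begin{equation}
\label{eq.flux}
\Big|\int_DF\eta_t\,dx-\iint_{|x-y|>t}\delta v\,\delta\eta\,k\,dJ\Big|\le C\,\Phi(t),
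\end{equation}
where
\[
\Phi(t)=\iint|\delta_zv(x)|\,\Xi_t(x)\min\Big\{1,\frac{|z|}t\Big\}\frac{dx\,dz}{|z|^{d+2s}} .
\]
{\em Step 3.} We claim that, for some constant $R'$,
\begin{equation}
\label{eq.phi}
\Phi(t)\le Ce(Rt)^{1/p'}+Ce(R't).
\end{equation}
Note that $2s-1<\beta<2s$ and $\beta-2s=-2s/p'$. If $\beta<1$, then H\"older's inequality and Lemma \ref{lm.tay}(i) give $\Phi(t)\le Ct^{\beta-2s}\|\Xi_t\|_{p'}$, and \eqref{eq.phi} follows from \eqref{eq.xi}.

Suppose that $\beta\ge1$. Then $2s=\beta p>1$. Let $v^t$ be the mollification of $v$ from Lemma \ref{lm.tay}, and write $\delta_zv=(\delta_zv-z\cdot\nabla v^t)+z\cdot\nabla v^t$. Applying H\"older's inequality and Lemma \ref{lm.tay}(ii) to the first term, and then integrating both terms in $z$, we obtain
\[
\Phi(t)\le Ct^{\beta-2s}\|\Xi_t\|_{p'}+Ct^{1-2s}\int|\nabla v^t|\,\Xi_t\,dx .
\]
Divide $\BR^d$ into cubes $I$ of side $t$, and let $I^*$ be the concentric cube of side $(2R+1)t$. Then $t|\nabla v^t|\le C\osc_{I^*}v$ on $I$, and $\int_I\Xi_t\,dx\le Ct^d\osc_{I^*}\eta$. By Lemma \ref{lm.osc} and the bounded overlap of the cubes $I^*$,
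\[
t\int|\nabla v^t|\,\Xi_t\,dx\le Ct^{-d}\sum_I\int_{I^*}\int_{I^*}\delta v\,\delta\eta\,dx\,dy\le Ct^{2s}e(R't)
\]
with $R'=(2R+1)\sqrt d$. This proves \eqref{eq.phi}.
\\
{\em Step 4.} By Steps 1 and 3, $\Phi$ is bounded. Since $|\eta_t|\le1$, letting $t\to0$ in \eqref{eq.flux} shows that
\[
\int b(z)|z|^{-d-2s}\,dz\le\EE_k(v,\eta)<\infty .
\]
Consequently $e(t)\le\int_{|z|\le t}b(z)|z|^{-d-2s}\,dz\to0$, and so $\Phi(t)\to0$ as $t\to0$. By \eqref{eq.sm} and \eqref{eq.xi}, $\eta_t\to\eta$ in measure, so $\int F\eta_t\,dx\to\int F\eta\,dx$. Letting $t\to0$ in \eqref{eq.flux} once more completes the proof.
\end{proof}

\subsection{Semilinear equations}

\begin{theorem}
\label{th.unq}
Let $k\in\KK$, $1<p\le\infty$ and $\beta\ge\max\{s,2s/p\}$. If $u_1,u_2$ are distributional solutions of \eqref{eq.dp} and $u_1-u_2\in W^{\beta,p}$, then $u_1=u_2$ a.e.
\end{theorem}
\begin{proof}
Let $v=u_1-u_2$, $F=f(\cdot,u_1)-f(\cdot,u_2)$ and $q=\min\{p,2\}$. The function $\delta_z^2v$ vanishes outside a set of measure $3|D|$, so
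\[
\|\delta^2_zv\|_q\le C\|\delta_z^2v\|_p\le C\min\{1,|z|^\beta\}\le C|z|^{2s/q}.
\]
Thus Proposition \ref{prop.en} applies with $q$ in place of $p$. Since $f$ is nonincreasing, $F\eta\le0$. Hence $\EE(\eta,\eta)\le\EE_k(v,\eta)\le0$, so $\eta$ is constant. It vanishes on $D^c$, and therefore $v=0$.
\end{proof}

\begin{remark}
The conclusion also holds for $p=1$ and $\beta>2s$. Indeed, by the Sobolev embedding, $W^{\beta,1}\subset W^{2s/q,q}$ for $q>1$ close to $1$.
\end{remark}

\section{Compactly supported solutions of the homogeneous equation}

\subsection{A self-similar function}
Let $c_0=(5+4\sqrt d)^{-d-2}$. Fix $r\in(0,1)$ and an integer $m\ge2$ such that
\begin{equation}
\label{eq.par}
6m^2r^{2s}\le c_0,\qquad 6mr<1,
\end{equation}
and put
\[
P=\lfloor mr^{2s-d}\rfloor+1,\qquad M=(2m+1)P,\qquad\lambda=r^{d-2s}/m .
\]
Since $d>2s$, we have $M\le6m^2r^{2s-d}$. Hence
\begin{equation}
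\label{eq.par2}
P\lambda>1,\qquad M\lambda r<1,\qquad Mr^d\le6m^2r^{2s}\le c_0 .
\end{equation}

Let $Q=[0,1]^d$. As $M\le(8r)^{-d}$, the cube $[1/4,3/4]^d$ contains $M$ pairwise disjoint closed cubes $Q_i=S_i(Q)$, where $S_i(x)=x_i+rx$. Choose numbers
\[
h_1,\dots,h_M\in\{j/m:\ j\in\mathbb Z,\ |j|\le m\}
\]
so that each of the $2m+1$ values occurs exactly $P$ times. Let $\zeta$ be a smooth function with compact support in the interior of $Q$ such that $|\zeta|\le1$ and $\zeta=h_i$ on $Q_i$.

For a word $\sigma=i_1\dots i_n$ of length $|\sigma|=n\ge0$ in the letters $1,\dots,M$, we set $S_\sigma=S_{i_1}\circ\dots\circ S_{i_n}$ and $Q_\sigma=S_\sigma(Q)$. Cubes corresponding to different words of the same length are disjoint. Define
\begin{equation}
\label{eq.w}
w=\sum_{n\ge0}w_n,\qquad w_n=m^{-n}\sum_{|\sigma|=n}\zeta\circ S_\sigma^{-1}.
\end{equation}
The series converges uniformly, and $w$ has compact support in the interior of $Q$. Directly from the definition,
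\begin{equation}
\label{eq.ss}
w\circ S_\sigma=c_\sigma+m^{-n}w\quad\text{on }Q,\qquad\text{where}\quad c_\sigma=\sum_{l=1}^nm^{1-l}h_{i_l}.
\end{equation}
Since $w=0$ near $\partial Q$, we have $w=h_i$ on a subset of $Q_i$ of positive measure. In particular the sets $A^\pm=\{x\in Q:w(x)=\pm1\}$ satisfy
\[
a:=\min\{|A^+|,|A^-|\}>0 .
\]

\begin{lemma}
\label{lm.regw}
The series \eqref{eq.w} converges in $W^{\beta,p}$ whenever $r^{-\beta}(Mr^d)^{1/p}<m$. In particular, it converges in $W^{\gamma,1}$ for some $\gamma\in((2s-1)^+,1)$, and $w$ is admissible and H\"older continuous.
\end{lemma}
\begin{proof}
For $l=0,2$ we have $\|\nabla^lw_n\|_p\le Cm^{-n}r^{-nl}(Mr^d)^{n/p}$. Hence
\[
\|\delta_z^2w_n\|_p\le Cm^{-n}(Mr^d)^{n/p}\min\{1,|z|^2r^{-2n}\},
\]
and so $\|w_n\|_{W^{\beta,p}}\le C(m^{-1}r^{-\beta}(Mr^d)^{1/p})^n$. This proves the first assertion. By \eqref{eq.par2}, the strict inequality $Mr^{d-\gamma}<m$ holds for $\gamma=0$ and $\gamma=2s-1$, and hence for $\gamma$ slightly larger than $(2s-1)^+$. Admissibility now follows from \eqref{eq.adm}. For H\"older continuity take $p=\infty$ and small $\beta$.
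\end{proof}

\subsection{Functions nearly comonotone with $w$}
For a continuous function $\psi$ on $\BR^d$ we write $\psi_\sigma=\psi\circ S_\sigma$ and
\[
\overline\psi=\int_Q\psi\,dx,\qquad O(\psi)=\int_Q|\psi-\overline\psi|\,dx,\qquad N_0(\psi)=\int_Q\int_Q(\delta w\,\delta\psi)^-\,dx\,dy .
\]
The quantity $N_0(\psi)$ measures how far $\psi$ is from being ordered in the same way as $w$. In the next lemma it is essential that the factor $10/a$ does not depend on $K$.

\begin{lemma}
\label{lm.key}
For every integer $K\ge1$ there is a constant $C_K$ such that, for all continuous $\psi$,
\[
O(\psi)\le\frac{10}a\,P^{-K}\sum_{|\tau|=K}O(\psi_\tau)+C_KN_0(\psi).
\]
\end{lemma}
\begin{proof}
All words in this proof have length $K$, and $C_K$ denotes various constants independent of $\psi$. We abbreviate
\[
\varepsilon=m^{-K},\qquad O_\tau=O(\psi_\tau),\qquad\Sigma=P^{-K}\sum_\tau O_\tau,\qquad N_0=N_0(\psi).
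\]
We use two observations. First,
\begin{equation}
\label{eq.ord}
w(x)-w(y)\ge\varepsilon/2\quad\Longrightarrow\quad\psi(y)-\psi(x)\le\frac2\varepsilon(\delta w\,\delta\psi)^-(x,y).
\end{equation}
Second, $w=c_\tau\pm\varepsilon$ on $S_\tau(A^\pm)$ by \eqref{eq.ss}, and the mean of $\psi$ over either of these two sets differs from $\overline{\psi_\tau}$ by at most $O_\tau/a$.
\\
{\em Step 1.} Suppose that $|c_\sigma-c_\tau|\le\varepsilon$. Then \eqref{eq.ord} applies to all $x\in S_\sigma(A^+)$ and $y\in S_\tau(A^-)$. Averaging over such pairs, and then interchanging $\sigma$ and $\tau$, we get
\begin{equation}
\label{eq.nb}
|\overline{\psi_\sigma}-\overline{\psi_\tau}|\le a^{-1}(O_\sigma+O_\tau)+C_KN_0 .
\end{equation}
{\em Step 2.} Let $Z=m+m^2+\dots+m^K$. The numbers $c_\tau/\varepsilon$ are the sums $\sum_{l=1}^Km^{K-l}j_l$ with integers $|j_l|\le m$. By induction on $K$, these sums are exactly the integers in $[-Z,Z]$. Every sequence $(j_l)$ comes from $P^K$ words. So for each integer $j\in[-Z,Z]$ we can choose a set $T_j$ of $P^K$ words $\tau$ with $c_\tau=j\varepsilon$. Put
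\[
\alpha_j=P^{-K}\sum_{\tau\in T_j}\overline{\psi_\tau},\qquad o_j=P^{-K}\sum_{\tau\in T_j}O_\tau .
\]
The sets $T_j$ are disjoint, so $\sum_jo_j\le\Sigma$. Averaging \eqref{eq.nb} over $T_j\times T_{j+1}$ gives $|\alpha_j-\alpha_{j+1}|\le a^{-1}(o_j+o_{j+1})+C_KN_0$. Therefore
\begin{equation}
\label{eq.chain}
|\alpha_j-\alpha_0|\le2a^{-1}\Sigma+C_KN_0,\qquad|j|\le Z .
\end{equation}
{\em Step 3.} Let $\sigma$ be any word, and let $c_\sigma=j\varepsilon$. Averaging \eqref{eq.nb} over $\tau\in T_j$ and using \eqref{eq.chain} yields
\begin{equation}
\label{eq.in}
\int_{Q_\sigma}|\psi-\alpha_0|\,dx\le|Q_\sigma|\big((1+a^{-1})O_\sigma+3a^{-1}\Sigma+C_KN_0\big).
\end{equation}
Now let $x\in Q\setminus\bigcup_\sigma Q_\sigma$. Then $|w(x)|\le\sum_{n<K}m^{-n}=Z\varepsilon$, so $|w(x)-j\varepsilon|\le\varepsilon/2$ for some integer $j\in[-Z,Z]$. For $\tau\in T_j$ we have $w\ge w(x)+\varepsilon/2$ on $S_\tau(A^+)$ and $w\le w(x)-\varepsilon/2$ on $S_\tau(A^-)$. Applying \eqref{eq.ord} on both sets and averaging, we obtain
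\[
|\psi(x)-\alpha_j|\le a^{-1}o_j+C_K\int_Q(\delta w\,\delta\psi)^-(x,y)\,dy .
\]
We combine this with \eqref{eq.chain}, integrate in $x$, and add the inequalities \eqref{eq.in}. Since $|Q_\sigma|=r^{Kd}\le P^{-K}$, the result is
\[
\int_Q|\psi-\alpha_0|\,dx\le(1+4a^{-1})\Sigma+C_KN_0 .
\]
The lemma follows, because $a\le1$ and $O(\psi)\le2\int_Q|\psi-\alpha_0|\,dx$.
\end{proof}

\begin{proposition}
\label{prop.main}
There is a constant $C>0$ such that
\[
|\EE(w,\varphi)|\le CN(\varphi),\qquad\text{where}\quad N(\varphi)=\iint(\delta w\,\delta\varphi)^-\,dJ,
\]
for all $\varphi\in C_c^\infty(\BR^d)$.
\end{proposition}
\begin{proof}
Constants may depend on the construction of $w$, but not on $\varphi$. Set
\[
\mathcal O_n=\lambda^n\sum_{|\sigma|=n}O(\varphi_\sigma),\qquad\mathcal O=\sum_{n\ge0}\mathcal O_n .
\]
Since $O(\varphi_\sigma)\le\sqrt d\,\|\nabla\varphi\|_\infty r^{|\sigma|}$ and $M\lambda r<1$, we have $\mathcal O<\infty$.
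\\
{\em Step 1.} We show that $\mathcal O\le CN(\varphi)$. Apply Lemma \ref{lm.key} to $\psi=\varphi_\sigma$, multiply by $\lambda^{|\sigma|}$, and sum over all words. As $(\varphi_\sigma)_\tau=\varphi_{\sigma\tau}$, we get
\[
\mathcal O\le\frac{10}a(P\lambda)^{-K}\mathcal O+C_K\sum_\sigma\lambda^{|\sigma|}N_0(\varphi_\sigma).
\]
Since $P\lambda>1$, we can fix $K$ so that the first term on the right is at most $\mathcal O/2$. By \eqref{eq.ss} and a change of variables, for $|\sigma|=n$,
\[
\lambda^nN_0(\varphi_\sigma)=r^{-n(d+2s)}\int_{Q_\sigma}\int_{Q_\sigma}(\delta w\,\delta\varphi)^-\,dx\,dy .
\]
A pair $(x,y)$ belongs to $Q_\sigma\times Q_\sigma$ for at most one word of length $n$, and for none unless $|x-y|\le\sqrt d\,r^n$. Summing a geometric series gives $\sum_\sigma\lambda^{|\sigma|}N_0(\varphi_\sigma)\le CN(\varphi)$, as required.
\\
{\em Step 2.} We control the tails. Put
\[
X(\psi)=\int_{\BR^d}\frac{|\psi(x)-\overline\psi|}{(1+|x|)^{d+2s}}\,dx,\qquad X_n=\lambda^n\sum_{|\sigma|=n}X(\varphi_\sigma).
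\]
If $x\notin Q$, then $w(x)=0$. Comparing $x$ with the points of $A^+$ and $A^-$ as in Lemma \ref{lm.key}, we get
\[
|\varphi(x)-\overline\varphi|\le a^{-1}O(\varphi)+a^{-1}\int_Q(\delta w\,\delta\varphi)^-(x,y)\,dy .
\]
Since $|x-y|\le\sqrt d\,(1+|x|)$ for $y\in Q$, this implies
\begin{equation}
\label{eq.x0}
X_0\le CO(\varphi)+CN(\varphi).
\end{equation}

Next we estimate $X(\psi_i)$ for a letter $i$. We replace $\overline{\psi_i}$ by $\overline\psi$, using $|\overline{\psi_i}-\overline\psi|\le r^{-d}O(\psi)$, and substitute $y=S_i(x)$. The part of the integral with $y\in Q$ is at most $r^{-d}O(\psi)$. For $y\notin Q$ we have $|y-x_i|\ge1/4$, and hence $1+|y|\le(5+4\sqrt d)|y-x_i|$. Thus
\[
X(\psi_i)\le CO(\psi)+r^{2s}\int_{Q^c}\frac{|\psi(y)-\overline\psi|}{|y-x_i|^{d+2s}}\,dy\le CO(\psi)+c_0^{-1}r^{2s}X(\psi).
\]
By \eqref{eq.par2}, $M\lambda c_0^{-1}r^{2s}=Mr^d/(c_0m)\le1/2$. Therefore $X_{n+1}\le C\mathcal O_n+X_n/2$. Together with \eqref{eq.x0} and Step 1, this gives
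\[
\sum_{n\ge0}X_n\le2X_0+C\mathcal O\le CN(\varphi).
\]
{\em Step 3.} The function $L\zeta$ has integral zero and is bounded by $C(1+|x|)^{-d-2s}$. Hence
\[
|\EE(\zeta,\psi)|=\Big|\int(\psi-\overline\psi)L\zeta\,dx\Big|\le CX(\psi),\qquad\psi\in C_c^\infty(\BR^d).
\]
By Lemma \ref{lm.regw} and \eqref{eq.adm}, $\EE(w,\varphi)$ may be computed term by term. By scaling,
\[
|\EE(w,\varphi)|=\Big|\sum_{n\ge0}\lambda^n\sum_{|\sigma|=n}\EE(\zeta,\varphi_\sigma)\Big|\le C\sum_{n\ge0}X_n\le CN(\varphi).\qedhere
\]
\end{proof}

\subsection{Nonuniqueness}

\begin{theorem}
\label{th.wild}
Let $1\le p\le\infty$ and $\beta<\max\{s,2s/p\}$. There exist $k\in\KK$ and a nonzero, admissible, H\"older continuous $w\in W^{\beta,p}$ with compact support in $D$ such that $\EE_k(w,\varphi)=0$ for all $\varphi\in C_c^\infty(\BR^d)$.
\end{theorem}
\begin{proof}
We first choose the parameters. If $p\ge2$, let $m=\lfloor(c_0/6)^{1/2}r^{-s}\rfloor$. Then, for small $r$,
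\[
m^{-1}r^{-\beta}(Mr^d)^{1/p}\le Cr^{s-\beta}
\]
with $C$ depending only on $d$. If $p<2$, let $m=2$. Then
\[
m^{-1}r^{-\beta}(Mr^d)^{1/p}\le12\,r^{2s/p-\beta}.
\]
In both cases, for small $r$ we have $m\ge2$, condition \eqref{eq.par} holds, and the displayed quantity is less than $1$. By Lemma \ref{lm.regw}, the function \eqref{eq.w} belongs to $W^{\beta,p}$.

We have $\EE(w,\varphi)=N(-\varphi)-N(\varphi)$. Applying Proposition \ref{prop.main} to $\varphi$ and $-\varphi$, we obtain
\[
\iint|\delta w\,\delta\varphi|\,dJ=|\EE(w,\varphi)|+2\min\{N(\varphi),N(-\varphi)\}\ge(1+2/C)\,|\EE(w,\varphi)| .
\]
Lemma \ref{lm.hb} now provides $k$. A translation and dilation of both $w$ and $k$ moves the support of $w$ into $D$.
\end{proof}

Both $0$ and $w$ solve \eqref{eq.dp} with zero data, so Theorems \ref{th.unq} and \ref{th.wild} prove Theorem 1. Note that $w\notin H^s$, since otherwise $\EE_k(w,w)=0$ by density.

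\begin{example}
Absorption does not restore uniqueness. Let $\beta<s$, $q\ge1$, and let $k,w$ be given by Theorem \ref{th.wild} with $p=2$. For $t\in\BR$ let $v_t$ minimize the convex, coercive, lower semicontinuous functional
\[
v\mapsto\frac12\EE_k(v,v)+\frac1{q+1}\int_D|v+tw|^{q+1}\,dx
\]
on $W^{s,2}_D$. By the Euler--Lagrange equation, $u_t=v_t+tw\in W^{\beta,2}_D$ is a distributional solution of $-L_ku=-|u|^{q-1}u$ in $D$. The functions $u_t$ are pairwise distinct, because $w\notin H^s$.
\end{example}

\section{Regularity results}

Compactly supported solutions of the homogeneous equation obstruct regularity in the dual space.

\begin{lemma}
\label{lm.dual}
Let $1<q<\infty$ and $\gamma>\min\{s,2s/q\}$, and suppose that $\gamma,\,2s-\gamma\in(0,1)$. There exist $k\in\KK$ and $F\in C_c^\infty(D)$ such that \eqref{eq.lin} has no distributional solution in $W^{\gamma,q}_{loc}(D)$.
\end{lemma}
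\begin{proof}
We have $2s-\gamma<\max\{s,2s/q'\}$. Let $k$ and $w\in W^{2s-\gamma,q'}$ be given by Theorem \ref{th.wild}, and choose $F\in C_c^\infty(D)$ with $\int Fw\,dx\ne0$. Suppose that $v\in W^{\gamma,q}_{loc}(D)$ is a distributional solution. Let $\chi\in C_c^\infty(D)$ equal $1$ near $\supp w$. Then $v_1=\chi v\in W^{\gamma,q}$ and $v_2=(1-\chi)v\in L^1$.

By H\"older's inequality, $\EE_k$ is continuous on $W^{\gamma,q}\times W^{2s-\gamma,q'}$. On pairs of functions whose supports stay a fixed positive distance apart, it is continuous in $L^1\times L^1$. Mollifying $v_1$ and $v_2$, we therefore get $\EE_k(v_1,w)=\EE_k(v_2,w)=0$. Testing the equation for $v$ with mollifications of $w$, we get $\EE_k(v_1,w)+\EE_k(v_2,w)=\int Fw\,dx$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{th.reg}
Let $1\le p\le\infty$.
\begin{enumerate}[\rm(i)]
\item If $\beta\le\min\{s,2s/p\}$, then for all $k\in\KK$ and $F\in L^\infty(D)$ the energy solution $v$ of \eqref{eq.lin} belongs to $W^{\beta,p}$.
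\item If $\beta>\min\{s,2s/p\}$, then there are $k\in\KK$ and $F\in C_c^\infty(D)$ such that $v\notin W^{\beta,p}_{loc}(D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Stampacchia's truncation argument, $v$ is bounded (see, e.g., \cite{LPPS}). We may assume that $|v|\le1$. If $2\le p<\infty$, then $|\delta v|^p\le2^{p-2}|\delta v|^2$, so $v\in W^{2s/p,p}$. For $p=\infty$ there is nothing to prove.

For $p<2$ it suffices to show that $v\in W^{s+\varepsilon/2,2}$ for some small $\varepsilon>0$, because then
\[
\|\delta_zv\|_p\le C\|\delta_zv\|_2\le C\min\{1,|z|^{s+\varepsilon/2}\}.
\]
This is a global version of the main result of \cite{KMS2}, and it follows from \eqref{eq.flux}. We use the notation of Proposition \ref{prop.en} with exponent $2$, so that $\eta=v$ and $b(z)=\|\delta_zv\|_2^2$. Let
\[
\pi(dz)=b(z)|z|^{-d-2s}\,dz,\qquad\omega(x)=\min\{x^{-s},x^{1-s}\}.
\]
The measure $\pi$ is finite. By \eqref{eq.xi} and the Cauchy--Schwarz inequality, both
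\[
t^{-s}\|\Xi_t\|_2\quad\text{and}\quad t^s\int b(z)^{1/2}\min\Big\{1,\frac{|z|}t\Big\}\frac{dz}{|z|^{d+2s}}
\]
are at most $C(\int\omega(|z|/t)\,\pi(dz))^{1/2}$. Their product dominates $\Phi(t)$. Since $\EE_k(v,v)=\int Fv\,dx$ and $\|v-\eta_t\|_2\le Ct^s$, inequality \eqref{eq.flux} gives
\[
\pi(\{|z|\le t\})\le Ct^s+C\int\omega(|z|/t)\,\pi(dz),\qquad t\le t_0 .
\]
Let $0<\varepsilon\le s/2$ and $0<\tau<t_0$. Multiply by $\varepsilon t^{-1-\varepsilon}$ and integrate over $(\tau,t_0)$. For the finite quantity $Y_\tau=\int\max\{|z|,\tau\}^{-\varepsilon}\,\pi(dz)$ we obtain
\[
Y_\tau\le t_0^{-\varepsilon}\pi(\BR^d)+C\varepsilon+C\varepsilon Y_\tau,
\]
with $C$ independent of $\varepsilon$ and $\tau$. Choosing $\varepsilon$ small and letting $\tau\to0$ shows that $\int|z|^{-\varepsilon}\,\pi(dz)<\infty$. This means that $v\in W^{s+\varepsilon/2,2}$.

(ii) We may assume that $\beta<1$. For $\theta\in(0,1)$ put
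\[
\gamma=(1-\theta)s+\theta\beta,\qquad\frac1q=\frac{1-\theta}2+\frac\theta p .
\]
Then $\min\{s,2s/q\}=(1-\theta)s+\theta\min\{s,2s/p\}<\gamma$. For small $\theta$ the pair $(\gamma,q)$ satisfies the assumptions of Lemma \ref{lm.dual}. Let $k,F$ be given by that lemma. By H\"older's inequality, $W^{s,2}\cap W^{\beta,p}\subset W^{\gamma,q}$. Hence the energy solution cannot belong to $W^{\beta,p}_{loc}(D)$.
\end{proof}

\begin{corollary}
\label{cor.only}
Let $1<p\le\infty$. Problem \eqref{eq.lin} has exactly one distributional solution in $W^{\beta,p}$ for all $k\in\KK$ and $F\in C_c^\infty(D)$ if and only if $(\beta,p)=(s,2)$. For no $(\beta,p)$ is this true for all $k\in\KK$ and $F\in L^1(D)$.
\end{corollary}
\begin{proof}
For $(\beta,p)=(s,2)$ the energy solution exists, and it is the only solution by Theorem \ref{th.unq}. Conversely, by Theorem \ref{th.wild}, uniqueness forces $\beta\ge\max\{s,2s/p\}$. If moreover $(\beta,p)\neq(s,2)$, there are two cases. If $\beta>s$, take $q=\min\{p,2\}$ and $\gamma$ slightly larger than $s$. If $\beta=s$ and $p>2$, take $q\in(2,p)$ and $\gamma$ slightly smaller than $s$. In both cases $W_D^{\beta,p}\subset W^{\gamma,q}$, and existence fails by Lemma \ref{lm.dual}.

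Finally, since $d>2s$, some $F\in L^1(D)$ do not define a functional on $C_c^\infty(D)$ that is bounded in the norm of $H^s$. For such $F$ there is no solution in $W^{s,2}$.
\end{proof}

\section{Kernels close to a constant and very weak solutions}

For $\rho\in[3/4,1)$ let
\[
u_\rho(x)=\sum_{n\ge0}\rho^n\cos(2\pi2^nx_1),\qquad x\in\BR^d .
\]
The series converges in $W^{\gamma,\infty}$ for $0<\gamma<\log_2(1/\rho)$. By \eqref{eq.adm}, $u_\rho$ is admissible if $s\le1/2$.

\begin{theorem}
\label{th.wei}
Let $s\le1/2$ and $\Lambda>1$. If $\rho$ is sufficiently close to $1$, then $u_\rho\notin H^s_{loc}(\BR^d)$, and there exists $k\in\KK_\Lambda$ such that $\EE_k(u_\rho,\varphi)=0$ for all $\varphi\in C_c^\infty(\BR^d)$.
\end{theorem}
\begin{proof}
Here $c,C$ denote positive constants depending only on $d$ and $s$. Let $\mathcal D_n$ be the family of dyadic cubes of side $2^{-n}$. For $\varphi\in C_c^\infty(\BR^d)$ put
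\[
B(\varphi)=\sum_{n\ge0}\rho^n2^{2sn}\sum_{I\in\mathcal D_n}|I|\osc_I\varphi .
\]
The function $\cos(2\pi2^nx_1)$ is an eigenfunction of $-L$ with eigenvalue $C2^{2sn}$, and it has mean zero on each $I\in\mathcal D_n$. Hence
\begin{equation}
\label{eq.up}
|\EE(u_\rho,\varphi)|\le CB(\varphi).
\end{equation}

For lacunary trigonometric series the $L^1$ and $L^2$ norms are comparable, with constants depending only on the lacunarity ratio (see \cite[Chapter V, Theorem 8.20]{Zyg}). Therefore
\[
\osc_Qu_\rho\ge\|u_\rho\|_{L^1(Q)}\ge c(1-\rho^2)^{-1/2}.
\]
The function $u_\rho$ differs from $\rho^nu_\rho(2^n\cdot)$ by the first $n$ terms of its series. On $I\in\mathcal D_n$ their sum has oscillation at most $2\pi\sum_{j<n}\rho^j2^{j-n}\le4\pi\rho^n$. Thus
\begin{equation}
\label{eq.big}
\osc_Iu_\rho\ge H_\rho\,\rho^n,\quad I\in\mathcal D_n,\qquad\text{where}\quad H_\rho=c(1-\rho^2)^{-1/2}-4\pi .
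\end{equation}
We have $\sum_{n\ge0}2^{n(d+2s)}\sum_{I\in\mathcal D_n}\mathbf1_{I\times I}(x,y)\le C|x-y|^{-d-2s}$ a.e. Hence, by Lemma \ref{lm.osc} and \eqref{eq.big},
\[
\iint|\delta u_\rho\,\delta\varphi|\,dJ\ge c\sum_{n\ge0}2^{2sn}\sum_{I\in\mathcal D_n}|I|\osc_Iu_\rho\cdot\osc_I\varphi\ge cH_\rho B(\varphi).
\]
In view of \eqref{eq.up}, condition \eqref{eq.hb} holds with $\theta=C/H_\rho$ once $H_\rho>0$. This number tends to $0$ as $\rho\to1$, so Lemma \ref{lm.hb} gives $k\in\KK_\Lambda$. In the same way,
\[
\iint_{Q\times Q}|\delta u_\rho|^2\,dJ\ge cH_\rho^2\sum_{n\ge0}(2^s\rho)^{2n},
\]
which is infinite for $\rho\ge2^{-s}$.
\end{proof}

Suppose now that $s<1/2$. For $\varphi\in C_c^\infty(\BR^d)$ the integral \eqref{eq.op} converges absolutely, $|L_k\varphi(x)|\le C(1+|x|)^{-d-2s}$, and
\[
\EE_k(u,\varphi)=-\int uL_k\varphi\,dx
\]
for all $u\in L^p$, $1\le p\le\infty$. Thus test functions belong to the domain of the generator, and integrable distributional solutions of the linear problem are very weak solutions in the sense of \cite[Section 8]{KR}, with test class $C_c^\infty(D)$. By Theorem \ref{th.wild}, such solutions are not unique. We also have the following.

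\begin{corollary}
\label{cor.core}
Let $s<1/2$, and let $k\in\KK_\Lambda$ be as in Theorem \ref{th.wei}. Then $(1-L_k)C_c^\infty(\BR^d)$ is not dense in $L^p(\BR^d)$ for any $1\le p<\infty$. Equivalently, $C_c^\infty(\BR^d)$ is not a core for the generator in $L^p$. In particular, $(L_k,C_c^\infty(\BR^d))$ is not essentially self-adjoint.
\end{corollary}
\begin{proof}
Choose $\chi\in C_c^\infty(\BR^d)$ with $u=\chi u_\rho\notin H^s$. For $\varphi\in C_c^\infty(\BR^d)$ we have $\int u_\rho L_k(\chi\varphi)\,dx=0$. By Fubini's theorem, it follows that
\[
\int uL_k\varphi\,dx=\int G\varphi\,dy,\qquad G(y)=2\int u_\rho(x)(\chi(x)-\chi(y))\frac{k(x,y)}{|x-y|^{d+2s}}\,dx .
\]
Since $2s<1$, we have $G\in L^1\cap L^\infty$. Let $\tilde u=R_1(u-G)$, where $R_1$ is the $1$-resolvent of $\EE_k$. Then $\tilde u\in H^s\cap L^1\cap L^\infty$ and
\[
\int(u-\tilde u)(1-L_k)\varphi\,dx=0,\qquad\varphi\in C_c^\infty(\BR^d).
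\]
The function $u-\tilde u$ belongs to $L^{p'}$, and it is nonzero because $u\notin H^s$.
\end{proof}

\appendix

\section{Properties of mollifiers}

Let $\varrho\ge0$ be an even smooth function with integral $1$ and support in the unit ball, and let $\varrho_t(x)=t^{-d}\varrho(x/t)$.

\begin{lemma}
\label{lm.smooth}
There are $R\ge1$ and $C,t_0>0$, depending only on $D$, with the following property. If $\eta$ is measurable, $|\eta|\le1$ and $\eta=0$ on $D^c$, then for each $t\le t_0$ there is $\eta_t\in C_c^\infty(D)$ such that $|\eta_t|\le1$ and
\begin{equation}
\label{eq.sm}
|\eta_t-\eta|\le C\,\Xi_t,\qquad|\delta_z\eta_t|\le C\,\frac{|z|}t\,\Xi_t\quad\text{for }|z|\le t,
\end{equation}
where $\Xi_t(x)=t^{-d}\int_{|y-x|\le Rt}|\eta(y)-\eta(x)|\,dy$.
\end{lemma}
\begin{proof}
Take a smooth partition of unity $\chi_0,\dots,\chi_l$ on $\BR^d$ such that $\chi_0$ vanishes near $\partial D$ and each other $\chi_i$ has compact support in an open cylinder in which $D$ is the region below a Lipschitz graph. Let $\xi_0=0$, and for $i\ge1$ let $\xi_i$ be a sufficiently long upward vector in the corresponding coordinates. Then, for small $t$, the ball $B(x+t\xi_i,t)$ misses $D$ whenever $x\in\supp\chi_i$ and $\dist(x,D^c)\le t$. Put
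\[
\eta_t(x)=\int\Theta_t(x,y)\eta(y)\,dy,\qquad\Theta_t(x,y)=\sum_{i=0}^l\chi_i(x)\varrho_t(x+t\xi_i-y).
\]
Then $\eta_t\in C_c^\infty(D)$. The kernel $\Theta_t$ is nonnegative, has integral $1$ in $y$, and vanishes for $|x-y|>(R-1)t$, where $R=2+\max_i|\xi_i|$. Moreover, $\Theta_t+t|\nabla_x\Theta_t|\le Ct^{-d}$. Subtracting the constant $\eta(x)$ from $\eta(y)$ in the integrals for $\eta_t(x)$ and $\eta_t(x+z)$ gives \eqref{eq.sm}.
\end{proof}

\begin{lemma}
\label{lm.tay}
Let $v\in L^p(\BR^d)$ satisfy $\|\delta_z^2v\|_p\le A|z|^\beta$ for all $z$, and let $v^t=v*\varrho_t$.
\begin{enumerate}[\rm(i)]
\item If $\beta<1$, then $\|\delta_zv\|_p\le CA|z|^\beta$.
\item If $1\le\beta<2$, then for all $z\neq0$ and $t>0$,
\[
\|\delta_zv-z\cdot\nabla v^t\|_p\le CA\,|z|\max\{|z|,t\}^{\beta-1}\big(1+\big|\log(|z|/t)\big|\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Iterate the identity $2\delta_zv(x)=\delta_{2z}v(x)-\delta_z^2v(x+z)$ and use $\|\delta_{2^nz}v\|_p\le2\|v\|_p$.

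(ii) The functions $\varrho_t$ and $\nabla^2\varrho_t$ are even, and the latter has integral zero. Hence
\[
v^t-v=\frac12\int\delta^2_zv\,\varrho_t(z)\,dz,\qquad\nabla^2v^t=\frac12\int\delta_z^2v\,\nabla^2\varrho_t(z)\,dz,
\]
so $\|v^t-v\|_p\le CAt^\beta$ and $\|\nabla^2v^t\|_p\le CAt^{\beta-2}$. By Taylor's formula,
\[
\|\delta_zv-z\cdot\nabla v^{|z|}\|_p\le CA|z|^\beta .
\]
The inequality $\|\nabla u\|_p\le C(\tau^{-1}\|u\|_p+\tau\|\nabla^2u\|_p)$ gives $\|\nabla v^\tau-\nabla v^{\tau'}\|_p\le CA\tau^{\beta-1}$ for $\tau\le\tau'\le2\tau$. One can pass from $|z|$ to $t$ in at most $1+|\log_2(|z|/t)|$ such steps. Since $\beta\ge1$, each step contributes at most $CA\max\{|z|,t\}^{\beta-1}$, which proves (ii).
\end{proof}

\end{document}
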